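# A short proof of the germ-order comparison theorem for multitype branching processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertacchi and Zucca, extending a theorem of Hutchcroft, proved that survival in a set is monotone in the germ order on multitype branching processes. Under a uniformity assumption, so is strong survival. We give a short, self-contained proof of their full theorem, including its quantitative bound. The idea is to multiply probabilities by $1-\delta$. This turns the germ inequality, which holds only on $[\delta,1]^X$, into an inequality on the whole cube, and one induction then suffices. We also show that the constant is optimal, and that the proof applies to some pairs of processes for which the germ hypothesis fails.

## 1. The theorem

Let $X$ be a finite or countable set, and let $S_X$ be the set of functions $f:X\to\{0,1,2,\dots\}$ with finite sum. A *reproduction law* is a family $\mu=(\mu_x)_{x\in X}$ of probability measures on $S_X$. It defines a multitype branching process $(\eta_n)_{n\ge0}$. At each step, independently of everything else, each particle at $x$ draws $f$ from $\mu_x$ and is replaced by $f(y)$ children at each site $y$. Write $\mathbb P^x_\mu$ for the law of the process started from one particle at $x$.

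Let $\eta_n(A)$ be the number of particles in $A\subseteq X$ at time $n$, and put
$$
\mathcal S(A)=\{\eta_n(A)>0\text{ for infinitely many }n\},
\qquad q^\mu(x,A)=1-\mathbb P^x_\mu(\mathcal S(A)).
$$
Starting from $x$, there is *survival* in $A$ if $q^\mu(x,A)<1$, and *strong survival* in $A$ if $q^\mu(x,A)=q^\mu(x,X)<1$.

The generating function $G_\mu:[0,1]^X\to[0,1]^X$ has coordinates
$$
G_\mu(z\mid x)=\sum_{f\in S_X}\mu_x(f)\prod_{y\in X}z(y)^{f(y)}.
$$
Inequalities between vectors are coordinatewise. One says that $\mu$ dominates $\nu$ in the *germ order* if, for some $\delta\in[0,1)$,
$$
G_\mu(z)\le G_\nu(z)\qquad\text{for all }z\in[\delta,1]^X. \tag{G}
$$

**Theorem 1** (Bertacchi–Zucca [2, Theorems 1.1 and 4.1]). *Assume* (G), *and let $A\subseteq X$.*

1. *For every $x$, we have $q^\mu(x,A)\le\delta+(1-\delta)\,q^\nu(x,A)$.*
2. *For every $x$, if $q^\nu(x,A)<1$ then $q^\mu(x,A)<1$.*
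3. *If $\sup_x q^\nu(x,X)<1$ and $q^\nu(x,A)=q^\nu(x,X)$ for all $x$, then $q^\mu(x,A)=q^\mu(x,X)<1$ for all $x$.*

No irreducibility, nondegeneracy or moment assumption is made, and the positions of siblings may be dependent.

### Previous proofs

Hutchcroft [5], inspired by Johnson and Junge [6], introduced the germ order. He proved the comparison of transience and recurrence when the number of children has the same supercritical law at every site and the children disperse independently. Bertacchi and Zucca [2] extended his argument to obtain Theorem 1. Applications are developed in [3, 4]. I know of no other proof.

The case $\delta=0$ follows from an easy induction on generations [5, Lemma 2.1]. For $\delta>0$ that induction fails, because the iterates can leave $[\delta,1]^X$. The known proof ([5, Lemma 2.3], [2, Lemmas 5.3 and 5.4]) deals with this by truncation:

- For both laws, it iterates the operator $Iz(x)=t\vee\big(t^{\mathbf 1_A(x)}G(z\mid x)\wedge z(x)\big)$, where $\delta\le t<1$.
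- It compares the $\mu$-iterates with the generating function of the number of visits to $A$.
- It runs a third iteration from the set $D$ on which the limit of the $\nu$-iterates equals $t$. This iteration is identified with the generating function of the number of particles in $D$ that have no ancestor in $D$.
- It applies the resulting inequality to an auxiliary space-time process.

For part 3, the proof in [2] also quotes [1, Corollary 4.2].

### What is new

We replace this construction by the rescaled inequality $(\ast)$ below, which can be iterated directly on hitting probabilities. The proof needs no truncated operators, fixed points, auxiliary processes or martingales, and it quotes no result from the literature.

The individual ingredients are standard. The inequality for products in Step 1 is a form of the convexity of generating functions along monotone segments (see [2, Section 2.4]). Step 2 conditions on the first generation, as in the case $\delta=0$. Step 3 reproves [1, Corollary 4.2] by an elementary version of the usual argument with Lévy's zero–one law. The new observation is that $(\ast)$ makes every $\delta<1$ as easy as $\delta=0$.

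Section 2 is the complete proof. Section 3 contains two by-products.

## 2. Proof of Theorem 1

Put $c=1-\delta\in(0,1]$. For $u\in[0,1]^X$ let $H_\mu(u)=\mathbf 1-G_\mu(\mathbf 1-u)$, and define $H_\nu$ likewise. If $y_1,\dots,y_N$ are the positions of the children of the initial particle, listed with multiplicity, then
$$
H_\mu(u\mid x)=\mathbb E^x_\mu\Big[1-\prod_{i=1}^N\big(1-u(y_i)\big)\Big].
$$
This is the probability that at least one child succeeds, when each child at $y$ succeeds independently with probability $u(y)$. It is nondecreasing in $u$. Hypothesis (G) says exactly that $H_\mu\ge H_\nu$ on $[0,c]^X$.

**Step 1: rescaling.** For $a_1,\dots,a_N\in[0,1]$, telescoping gives
$$
1-\prod_i(1-ca_i)=\sum_i ca_i\prod_{j<i}(1-ca_j)
\ \ge\ c\sum_i a_i\prod_{j<i}(1-a_j)=c\Big(1-\prod_i(1-a_i)\Big).
$$
Taking $a_i=u(y_i)$ and averaging gives $H_\nu(cu)\ge cH_\nu(u)$. Since $cu\in[0,c]^X$, we also have $H_\mu(cu)\ge H_\nu(cu)$. Hence
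$$
H_\mu(cu)\ \ge\ c\,H_\nu(u)\qquad\text{for all }u\in[0,1]^X. \tag{$\ast$}
$$

**Step 2: survival.** Given sets $A_0,\dots,A_n\subseteq X$, let
$$
h_\mu(x)=\mathbb P^x_\mu\big(\eta_j(A_j)>0\text{ for some }0\le j\le n\big),
$$
and define $h_\nu$ likewise. We show by induction on $n$ that $h_\mu\ge c\,h_\nu$ for every such list of sets.

If $n=0$ or $x\in A_0$, then $h_\mu(x)=h_\nu(x)=\mathbf 1_{A_0}(x)$, and the inequality holds at $x$. Otherwise, let $g_\mu,g_\nu$ be the corresponding vectors for the shorter list $A_1,\dots,A_n$. Given the first generation, the children start independent processes, so $h_\mu(x)=H_\mu(g_\mu\mid x)$, and similarly for $\nu$. The induction hypothesis, the monotonicity of $H_\mu$ and $(\ast)$ give
$$
h_\mu(x)=H_\mu(g_\mu\mid x)\ \ge\ H_\mu(c\,g_\nu\mid x)\ \ge\ c\,H_\nu(g_\nu\mid x)=c\,h_\nu(x).
$$
This completes the induction.

Now take $A_j=\emptyset$ for $j<k$ and $A_j=A$ for $k\le j\le n$. Since $\mathcal S(A)=\bigcap_k\bigcup_{j\ge k}\{\eta_j(A)>0\}$, letting $n\to\infty$ and then $k\to\infty$ yields
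$$
\mathbb P^x_\mu(\mathcal S(A))\ \ge\ c\,\mathbb P^x_\nu(\mathcal S(A))\qquad\text{for all }x\in X. \tag{$\ast\ast$}
$$
This is part 1, and part 2 follows because $c>0$.

**Step 3: strong survival.** Under the hypotheses of part 3, inequality $(\ast\ast)$ gives
$$
\mathbb P^y_\mu(\mathcal S(A))\ \ge\ \varepsilon:=c\,\Big(1-\sup_w q^\nu(w,X)\Big)>0\qquad\text{for all }y\in X.
$$
Fix $x$ and $k$. For $n\ge k$ let
$$
B_{k,n}=\{\eta_n(X)>0,\text{ and }\eta_j(A)=0\text{ for all }k\le j\le n\}.
$$
As $n\to\infty$, these events decrease to the event $B_k$ that the process lives forever but does not visit $A$ from time $k$ on.

On $B_{k,n}$ there is a particle alive at time $n$. Given $\eta_0,\dots,\eta_n$, its descendants survive in $A$ with probability at least $\varepsilon$. Thus
$$
\varepsilon\,\mathbb P^x_\mu(B_{k,n})\le\mathbb P^x_\mu\big(B_{k,n}\cap\mathcal S(A)\big).
$$
Letting $n\to\infty$ gives $\varepsilon\,\mathbb P^x_\mu(B_k)\le\mathbb P^x_\mu(B_k\cap\mathcal S(A))=0$. Hence $\mathcal S(X)\setminus\mathcal S(A)=\bigcup_kB_k$ is a null event. Since $\mathcal S(A)\subseteq\mathcal S(X)$, we conclude that $q^\mu(x,X)=q^\mu(x,A)\le1-\varepsilon$. $\qquad\blacksquare$

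## 3. Two by-products

### The constant is optimal

**Proposition 2.** *For each $\delta\in[0,1)$, the constant $c=1-\delta$ is the largest for which* (G) *always implies $(\ast\ast)$.*

*Proof.* Let $X=\{a,b\}$, fix an integer $r\ge1$, and put $p=c/(1-\delta^r)\le1$. In both processes, a particle at $b$ has exactly two children, both at $b$. Under $\nu$, a particle at $a$ has exactly one child, at $b$. Under $\mu$, it has $r$ children at $b$ with probability $p$, and no children otherwise.

The $b$-coordinates of $H_\mu$ and $H_\nu$ coincide. Writing $t=u(b)$, the $a$-coordinates are
$$
H_\mu(u\mid a)=p\big(1-(1-t)^r\big),\qquad H_\nu(u\mid a)=t.
$$
The first is concave in $t$, and the two agree at $t=0$ and $t=c$. So $H_\mu\ge H_\nu$ on $[0,c]^X$, which is (G). However, $\mathbb P^a_\nu(\mathcal S(X))=1$, while $\mathbb P^a_\mu(\mathcal S(X))=p\to c$ as $r\to\infty$. $\qquad\blacksquare$

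### Beyond the germ order

Steps 2 and 3 use (G) only through $(\ast)$. They therefore prove the following.

**Theorem 3.** *If $(\ast)$ holds for some $c\in(0,1]$, then all the conclusions of Theorem 1 hold with $\delta=1-c$.*

Here is an application in the setting of [5]. Fix a stochastic matrix $P$ on $X$ and two random variables $M,N$ with values in $\{0,1,2,\dots\}$. Under $\mu$ the number of children of each particle is distributed as $M$, and under $\nu$ it is distributed as $N$. In both cases, the children of a particle at $x$ are placed independently according to $P(x,\cdot)$. Call $A$ *transient* if $q(x,A)=1$ for all $x$, and *recurrent* if $q(x,A)=q(x,X)<1$ for all $x$.

**Corollary 4.** *If $1<\mathbb EN\le\mathbb EM$ and $\mathbb E[M^2]<\infty$, then for all $x$ and $A$,*
$$
\mathbb P^x_\mu(\mathcal S(A))\ \ge\ \frac{2(\mathbb EN-1)}{\mathbb E[M(M-1)]}\ \mathbb P^x_\nu(\mathcal S(A)),
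$$
*and every $\nu$-recurrent set is $\mu$-recurrent. In particular, two offspring distributions with the same mean greater than $1$ and with finite variances have the same transient sets and the same recurrent sets.*

*Proof.* Put $c=(\mathbb EN-1)/\mathbb E\binom M2$. Since $\binom M2\ge M-1$, we have $c\in(0,1]$. For integers $k\ge0$ and $t\in[0,1]$,
$$
kt-\binom k2t^2\ \le\ 1-(1-t)^k\ \le\ kt-(k-1)t^2 .
$$
This is trivial for $k=0$. For $k\ge1$, write the middle term as $t+t\sum_{j=1}^{k-1}(1-t)^j$ and use $1-jt\le(1-t)^j\le1-t$.

Given $u\in[0,1]^X$ and $x\in X$, put $t=\sum_yP(x,y)u(y)$. Then
$$
\begin{aligned}
H_\mu(cu\mid x)=\mathbb E\big[1-(1-ct)^M\big]
&\ge ct\,\mathbb EM-c^2t^2\,\mathbb E\tbinom M2\\
&\ge c\,\big(t\,\mathbb EN-t^2(\mathbb EN-1)\big)\\
&\ge c\,\mathbb E\big[1-(1-t)^N\big]=c\,H_\nu(u\mid x).
\end{aligned}
$$
So $(\ast)$ holds. Moreover, $q^\nu(x,X)$ is the extinction probability of a Galton–Watson process with mean greater than $1$. It is therefore less than $1$ and independent of $x$. Theorem 3 now gives the first assertion. For the second, exchange $M$ and $N$. $\qquad\blacksquare$

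Two probability generating functions that agree on an interval are equal. So for distinct offspring distributions with the same mean greater than $1$ and finite variances, (G) holds in at most one direction, whereas $(\ast)$ holds in both. The hypothesis of Theorem 3 is thus strictly weaker than the germ order.

Corollary 4 is an analogue, for visits by the whole population, of a theorem of Pemantle and Peres [7] about single lines of descent. They proved that Galton–Watson trees with the same mean and finite variance have the same polar sets.

## References

Statement numbers and descriptions of proofs in [2] and [5] refer to the arXiv versions.

[1] D. Bertacchi, P. Braunsteins, S. Hautphenne and F. Zucca, *Extinction probabilities in branching processes with countably many types: a general framework*, ALEA Lat. Am. J. Probab. Math. Stat. 19 (2022), 311–338.

[2] D. Bertacchi and F. Zucca, *Strong survival and extinction for multitype branching processes via a new order for generating functions*, J. Appl. Probab. (2026); arXiv:2403.01565.

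[3] D. Bertacchi and F. Zucca, *Results on branching random walks and rumor processes via germ order*, arXiv:2503.21768.

[4] D. Bertacchi and F. Zucca, *Critical parameters of germ-monotone families of branching random walks*, arXiv:2602.21062.

[5] T. Hutchcroft, *Transience and recurrence of sets for branching random walk via non-standard stochastic orders*, Ann. Inst. Henri Poincaré Probab. Stat. 58 (2022); arXiv:2011.06402.

[6] T. Johnson and M. Junge, *Stochastic orders and the frog model*, Ann. Inst. Henri Poincaré Probab. Stat. 54 (2018).

[7] R. Pemantle and Y. Peres, *Galton–Watson trees with the same mean have the same polar sets*, Ann. Probab. 23 (1995), 1102–1124.
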